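# A free-group proof of the Detcherry–Martel faithfulness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detcherry and Martel proved that a homological representation of the mapping class group of a surface with one boundary component is faithful whenever its twisted intersection pairing detects intersections of arcs. Their proof rests on the large-scale geometry of the curve complex. We give a short proof by comparing reduced words in a free group. It has no case distinctions and includes genus one. A further argument shows that the hypothesis need only be checked against a single arc.

## 1. Introduction

Let $S=\Sigma_{g,1}$ be the compact oriented surface of genus $g\ge1$ with one boundary component. Let $\mathrm{Mod}(S)$ be its mapping class group, with the boundary fixed pointwise. This group acts on twisted homology groups of the configuration spaces of $S$, such as the Heisenberg homology of Blanchet, Palmer and Shaukat [BPS].

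The main general theorem of Detcherry and Martel [DM, Theorems 1.4 and 3.10] says that *if the twisted intersection pairing vanishes only on pairs of arcs that can be made disjoint, then the action is faithful*. It is stated precisely as Theorem 1 below. Their examples of vanishing pairings and their comparisons with Lawrence representations are logically independent of this criterion, and are not reproved here.

### Previous proofs

The only proof of the criterion that I know is the one in [DM]. It rests on their Lemma 3.9: for $g\ge2$, every nontrivial mapping class sends some arc to an arc that crosses it essentially. To prove the lemma, they pass to the closed surface and use the fact that a noncentral mapping class has unbounded displacement on the curve complex. They take this fact from Rafi and Schleimer [RS], whose argument uses the Masur–Minsky hyperbolicity theorem, Klarreich's description of the Gromov boundary, and the density of ending laminations. They then return from curves to arcs. Boundary twists and the genus-two involution need separate treatment.

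There are three related arguments in other settings.

* Bigelow [B] introduced the strategy of deducing faithfulness from a pairing that detects intersections. In the last step of his proof for braid groups, he straightens a system of arcs one at a time, removing bigons so as to preserve the disjointness already obtained. He then excludes powers of the full twist by a separate computation.
* Lipshitz, Ozsváth and Thurston [LOT] and Siegel [S] recognize the identity from intersection numbers between two dual systems of arcs. They use exact intersection numbers, whereas our hypothesis only says which intersection numbers vanish.
* Kasahara [K] gives a criterion for faithfulness modulo the centre in terms of commutators of Dehn twists. His proof uses generation of the mapping class group by twists.

### What is new

We keep Bigelow's idea of testing against standard arcs, and we use dual systems as in [LOT]. The new step is to record each disjointness as *the absence of one letter from a reduced word*. Reduced words are unique, so these conditions combine automatically, and no simultaneous isotopy has to be built. They force each generator of $\pi_1(S)$ to go to a power of itself. The boundary word then forces every exponent to be $1$.

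The proof, in Section 3, uses no curve complex, bigon criterion, generating set for $\mathrm{Mod}(S)$, or analysis of its centre. It uses no result of [DM], not even the invariance of the pairing. Its only input about mapping classes is the classical fact that they are determined by their action on $\pi_1(S)$.

The proof covers $g=1$, which [DM, Lemma 3.9] does not. Section 4, which is not needed for the theorem, gives two strengthenings.

## 2. The statement

We recall the definitions of [DM].

**The action.** Write $\partial S=\partial^-\cup\partial^+$ as a union of two complementary intervals. For $n\ge1$, let $X=\mathrm{Conf}_n(S)$ be the space of $n$-element subsets of $S$, with base point $\xi\subset\partial^+$. Let $X^\pm$ consist of the configurations that meet $\partial^\pm$.

Fix a surjection $\varphi:\pi_1(X,\xi)\to G$ whose kernel is invariant under $\mathrm{Mod}(S)$. Let $\widehat X$ be the associated regular cover. The twisted Borel–Moore and ordinary homology groups
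$$
\mathcal H=H_n^{\mathrm{BM}}(X,X^-;\varphi),\qquad \mathcal H^\dagger=H_n(X,X^+;\varphi)
$$
are $\mathbb Z[G]$-modules, and their elements are represented by relative cycles in $\widehat X$.

A mapping class $f$ induces an automorphism $\theta_f$ of $G$. It also lifts to $\widehat X$, fixing a chosen point over $\xi$, and so induces an additive automorphism $f_*$ of $\mathcal H$. This gives two representations.

* The representation $\rho_n^G$ is the $\mathbb Z[G]$-linear action $f\mapsto f_*$ of the subgroup $K_G=\{f:\theta_f=1\}$.
* Its extension to $\mathrm{Mod}(S)$ is $\widetilde\rho_n^{\,G}(f)=\mathrm{Mat}(f_*)\,\theta_f$. Here $\mathrm{Mat}(f_*)$ is the matrix of $f_*$ in a $\mathbb Z[G]$-basis, and the product has entries in $\mathbb Z[G\rtimes M_G]$, where $M_G$ is the group of all the $\theta_f$.

The entries of $\widetilde\rho_n^{\,G}(f)$ lie in $\mathbb Z[G]\theta_f$. So if this matrix is the identity, then $\theta_f=1$, and hence $f_*=\mathrm{id}$. Both representations are therefore faithful as soon as $f_*=\mathrm{id}$ implies $f=1$.

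**The pairing.** For $c\in\mathcal H$ and $d\in\mathcal H^\dagger$, set
$$
\langle c,d\rangle=\sum_{\gamma\in G}(c\cdot\gamma d)\,\gamma\ \in\ \mathbb Z[G],
$$
where the dot is the algebraic intersection number in $\widehat X$. Reindexing the sum gives
$$
\langle\gamma c,d\rangle=\gamma\langle c,d\rangle,\qquad \langle c,\gamma d\rangle=\langle c,d\rangle\gamma^{-1}.\tag{1}
$$

**Arcs.** A *minus arc* is a properly embedded arc with both ends in $\partial^-$. A *plus arc* has both ends in $\partial^+$.

A minus arc $a$ defines a class $a^{(n)}\in\mathcal H$, represented by a lift of the simplex $\mathrm{Conf}_n(a)$. A plus arc $b$ defines a class $b^{[n]}\in\mathcal H^\dagger$, represented by a lift of the product of $n$ nearby parallel copies of $b$. We write
$$
a\perp b\quad\text{if}\quad\langle a^{(n)},b^{[n]}\rangle=0 .
$$
By (1), this relation does not depend on the choices of lifts and orientations. The pairing is *definite* if, for all minus arcs $a$ and plus arcs $b$,
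$$
a\perp b\ \Longrightarrow\ a\text{ is isotopic, fixing its ends, to an arc disjoint from }b.\tag{D}
$$
In [DM], plus arcs are normalized to start at a point of $\xi$. This makes no difference, since sliding the ends of $b$ along $\partial^+$ changes neither side of (D).

**Theorem 1 (Detcherry–Martel).** *Let $g,n\ge1$ and let $\varphi$ be as above. If the pairing is definite, then $\mathrm{Mod}(S)$ acts faithfully on $\mathcal H$. In particular, $\rho_n^G$ and $\widetilde\rho_n^{\,G}$ are faithful.*

## 3. The proof

Draw $S$ in the standard way, as a disc with $2g$ untwisted bands. Put $\partial^-$ on the boundary of the disc, followed by the feet of the bands in the order $1,2,1,2,\,3,4,3,4,\dots$.

Let $a_i$ be a minus arc that runs once along the $i$th band and otherwise stays in the disc. Let $b_j$ be the plus arc that cuts across the middle of the $j$th band. Then $a_i\cap b_j=\varnothing$ for $i\ne j$.

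Use the interval $\partial^-$ as base point. The group $F=\pi_1(S,\partial^-)$ is free on the classes $x_i$ of the arcs $a_i$. The word of a path is read from its successive crossings with the arcs $b_j$. In particular, a path that misses $b_j$ represents an element of
$$
F_j=\langle x_i: i\ne j\rangle .
$$
With suitable orientations of the $a_i$, the boundary path $\partial^+$ reads
$$
\zeta=\prod_{p=1}^g x_{2p-1}\,x_{2p}\,x_{2p-1}^{-1}\,x_{2p}^{-1}.\tag{2}
$$

We use the following classical fact.

**Fact (Baer).** *A mapping class of $S$ that acts trivially on $F$ is trivial.*

This is the usual passage from homotopy to isotopy. Since $S$ is aspherical and $\partial S$ is connected, such a map is homotopic to the identity relative to $\partial S$. It is therefore isotopic to the identity relative to $\partial S$; see [E] or [FM, Chapters 1–2].

**Proof of Theorem 1.** Suppose that $f_*=\mathrm{id}$.

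*Step 1: $f(x_i)\in F_j$ whenever $i\ne j$.* The map $f$ carries $\mathrm{Conf}_n(a_i)$ onto $\mathrm{Conf}_n(f(a_i))$, so we may take $f(a_i)^{(n)}=f_*a_i^{(n)}$. Then
$$
\langle f(a_i)^{(n)},b_j^{[n]}\rangle=\langle a_i^{(n)},b_j^{[n]}\rangle=0,
$$
because the last two cycles have disjoint projections to $X$. By (D), the arc $f(a_i)$ can be moved off $b_j$. Hence $f(x_i)\in F_j$.

*Step 2: $f(x_i)$ is a power of $x_i$.* By Step 1, the reduced word of $f(x_i)$ contains no letter $x_j^{\pm1}$ with $j\ne i$. So $f(x_i)=x_i^{k_i}$ for some integer $k_i$.

*Step 3: every exponent is $1$.* Since $f$ acts by an automorphism, each $k_i$ is nonzero. Since $f$ fixes the boundary,
$$
\zeta=f(\zeta)=\prod_{p=1}^g x_{2p-1}^{k_{2p-1}}\,x_{2p}^{k_{2p}}\,x_{2p-1}^{-k_{2p-1}}\,x_{2p}^{-k_{2p}} .
$$
Adjacent powers involve different generators, so this word is reduced. Comparing it with the reduced word (2) gives $k_i=1$ for all $i$. Thus $f$ acts trivially on $F$, and $f=1$. ∎

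## 4. Two strengthenings

The proof turns any nontrivial kernel element into a counterexample to (D), taken from an explicit finite list. In fact it suffices that $2g$ particular classes are eigenvectors.

**Proposition 2.** *Do not assume (D). Let $f\ne1$, and suppose that $f_*a_i^{(n)}\in\mathbb Z[G]\,a_i^{(n)}$ for $i=1,\dots,2g$. Then for some $i\ne j$ we have $f(a_i)\perp b_j$, although $f(a_i)$ is not homotopic, fixing its ends, to a path missing $b_j$.*

*In particular, if the pairing is definite, then no nontrivial mapping class acts on $\mathcal H$ as a scalar.*

**Proof.** By (1), the pairing is $\mathbb Z[G]$-linear in its first variable. The computation in Step 1 therefore still gives $f(a_i)\perp b_j$ for all $i\ne j$. If each $f(a_i)$ could be homotoped off each such $b_j$, then Steps 2 and 3 would give $f=1$. ∎

Lemma 3.9 of [DM] allows the topological type of its arc to be prescribed. Our method allows the plus arc itself to be prescribed.

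**Proposition 3.** *Fix one plus arc $b$ that does not cut a disc off $S$. If (D) holds for this $b$ and every minus arc $a$, then $\mathrm{Mod}(S)$ acts faithfully on $\mathcal H$.*

**Proof.** Let $N$ be the kernel of the action. Call a subgroup $P\le F$ *stable* if $f(P)\subset P$ for all $f\in N$. Intersections of stable subgroups are stable. Since $N$ is normal, images of stable subgroups under mapping classes are also stable. By Step 3, it suffices to show that each $\langle x_i\rangle$ is stable.

We use the change-of-coordinates principle, which follows from the classification of surfaces [FM, §1.3]. After sliding their ends along $\partial^+$, two plus arcs differ by a mapping class if both are nonseparating, or if both separate and leave the same genus on the side of $\partial^-$.

*Case 1: $b$ is nonseparating.* Choose the band decomposition so that $b=b_1$. Step 1 shows that $F_1$ is stable. By change of coordinates, every $F_j$ is stable. Hence so is $\langle x_i\rangle=\bigcap_{j\ne i}F_j$.

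*Case 2: $b$ is separating.* Let $T$ be the side containing $\partial^-$. Its genus $k$ satisfies $1\le k<g$. Push $b$ into $T$ and slide its ends into $\partial^-$. This gives a minus arc $a$, disjoint from $b$, that cuts off a deformation retract $T'$ of $T$.

Let $f\in N$. As in Step 1, we have $f(a)\perp b$, so after an isotopy of $f$ the arc $f(a)$ misses $b$. The ends of $b$ lie outside $f(T')$, so all of $b$ does. Thus $f(T')\subset T$, and $\pi_1(T)$ is stable.

By change of coordinates, the subgroup generated by any $k$ of the $g$ pairs $\{x_{2p-1},x_{2p}\}$ is stable. Since $k<g$, intersecting these subgroups shows that each $\langle x_{2p-1},x_{2p}\rangle$ is stable.

Now fix $i$. Let $x_{i'}$ be the other member of its pair, and let $x_j$ belong to a different pair. Choose disjoint simple closed curves that miss $a_i$ and run once along the $i$th and $j$th bands respectively. Since $S\setminus a_i$ is connected, their band sum along a path in $S\setminus a_i$ is a simple closed curve that misses $a_i$ and has homology class $[x_i]\pm[x_j]$. The Dehn twist $h$ about this curve satisfies
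$$
h(x_i)=x_i,\qquad [h(x_{i'})]=[x_{i'}]\pm\bigl([x_i]\pm[x_j]\bigr).
$$
The elements $x_i,x_{i'},h(x_{i'})$ are linearly independent in $H_1(S)$. So the free subgroup they generate has rank three, and they form a basis of it. Consequently
$$
\langle x_i\rangle=\langle x_i,x_{i'}\rangle\cap h\bigl(\langle x_i,x_{i'}\rangle\bigr),
$$
which is stable. ∎
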